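# Recombined jump records: a positive matrix product solution of the Lindblad equation in almost linear time

Claude

*Autonomous unpublished manuscript*

## Abstract

**We construct a matrix product approximation to the time-$t$ propagator of any nearest-neighbor Lindblad equation with bounded terms on $N$ sites. It has three properties: i) it is locally purified, hence completely positive, and its diamond-norm error is at most $\varepsilon$, ii) its bond dimension is $\exp O(t+\sqrt{\ln(N/\varepsilon)})$, which is subpolynomial at fixed time, iii) a deterministic algorithm finds it in $N\exp O(t+\sqrt{\ln(N/\varepsilon)})$ arithmetic operations. The best previous bound has additional logarithmic factors in the exponent and does not guarantee positivity. We also show that our exponent is optimal up to a factor $O(\sqrt{\ln\ln(N/\varepsilon)})$, and that the usual purification, which keeps all jump records, can require a polynomial bond dimension.**

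**Contents:** 1 Introduction · 2 Context · 3 Construction · 4 Examples · 5 Conclusion

## 1 Introduction

Matrix product states (MPS) are a standard tool for the dynamics of dissipative chains [1,2]. The TensorMixedStates library of Houdayer and Misguich [3] applies them to general Lindblad equations by storing the density matrix as a vectorized MPS. As its authors point out, the stored matrix need not remain positive. They monitor its trace and hermiticity, which can reveal an error but do not bound it. Deciding whether such a matrix is positive is NP-hard [4].

Positivity can be built in by using a local purification [1]. Werner *et al.* [5] gave a time-evolution scheme of this kind, in which the discarded weights bound the trace-norm error after the run. A variational scheme has appeared recently [6], and several methods reduce the entanglement of the purification numerically [7–9]. These schemes do not come with an a priori bound on the bond dimension needed for a given accuracy.

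Strong a priori bounds exist when positivity is not required. For closed chains at fixed time, Osborne's polynomial bound [10] was made subpolynomial by Kuwahara, Alhambra and Anshu [11]. The closest result to ours is due to Mackay, Kim, Van Vu and Kuwahara [12]. For finite-range Lindbladians they construct a matrix product operator (MPO) with diamond-norm error $\varepsilon$ and bond dimension $\exp\widetilde O(t+\sqrt{\ln(N/\varepsilon)})$, where $\widetilde O$ hides logarithmic factors. Their approximation is not required to be completely positive. Moreover, a small MPO does not in general yield a small local purification, even when it is positive [13].

Here we obtain positivity and the subpolynomial bound together, and we remove the logarithmic factors. To our knowledge, no subpolynomial bound was known for a locally purified approximation of general Lindblad dynamics. Such a bound cannot be obtained by compressing the joint state of the system and its environment, because that state is too entangled. We replace the environment by a much smaller one that has almost the same effect on the system.

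Section 2 fixes the notation and states the results. Section 3 gives the construction, its error bound and the algorithm. Section 4 derives the lower bounds from two solvable models, and Section 5 concludes.

## 2 Context

### 2.1 Lindblad evolution

The chain has $N\ge2$ sites of dimension $d$, and bond $j$ joins sites $j$ and $j+1$. The generator is $\mathcal L=\sum_j\mathcal L_j$, with

$$
\mathcal L_j(\rho)=-i[H_j,\rho]+\sum_{\alpha=1}^q\Big(L_{j\alpha}\rho L_{j\alpha}^\dagger-\tfrac12\{L_{j\alpha}^\dagger L_{j\alpha},\rho\}\Big).
$$

The operators act on bond $j$ and do not depend on time. We choose the unit of time so that

$$
\|H_j\|+\sum_\alpha\|L_{j\alpha}\|^2\le1. \tag{1}
$$

Terms of any finite range reduce to this case by grouping sites.

Constants may depend on $d$ and $q$ only. Errors are measured in the diamond norm, which is the induced trace norm with a reference system allowed. Throughout,

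$$
0<\varepsilon\le\tfrac12,\qquad \ell=\ln(N/\varepsilon).
$$

### 2.2 Locally purified maps and states

A map is *locally purified* if

$$
\Lambda(\rho)=\sum_{\kappa_1,\dots,\kappa_N}V_\kappa\,\rho\,V_\kappa^\dagger,\qquad V_\kappa=A_1^{\kappa_1}A_2^{\kappa_2}\cdots A_N^{\kappa_N}. \tag{2}
$$

Here $A_i^{\kappa_i}$ is a $\chi_{i-1}\times\chi_i$ matrix of operators on site $i$, with $\chi_0=\chi_N=1$. The *bond dimension* is $\chi=\max_i\chi_i$. The *Kraus dimension* is the largest range of an index $\kappa_i$. Such a map is completely positive whatever the entries of its tensors.

Locally purified states $\sum_\kappa|\phi_\kappa\rangle\langle\phi_\kappa|$ are defined in the same way, with vectors in place of operators.

### 2.3 Results

**Theorem 1.** *For every Lindbladian satisfying (1) and every $t>0$, there is a locally purified map $\Lambda$ with*

$$
\|\Lambda-e^{t\mathcal L}\|_\diamond\le\varepsilon
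$$

*whose bond and Kraus dimensions are at most $e^{C(t+\sqrt\ell)}$. A deterministic algorithm computes its tensors in at most $Ne^{C(t+\sqrt\ell)}$ operations.*

We count exact arithmetic operations, comparisons and square roots of real numbers.

Theorem 1 applies directly to states. If $\rho_0$ is a product state, then $\tilde\rho=\Lambda(\rho_0)/\mathrm{Tr}\,\Lambda(\rho_0)$ is locally purified, positive and of unit trace. Normalization moves it by at most $\varepsilon$, so $\|\tilde\rho-e^{t\mathcal L}\rho_0\|_1\le2\varepsilon$. For $t=o(\ln N)$ and $\varepsilon=N^{-O(1)}$, the cost is $N^{1+o(1)}$.

It also applies to steady states that are reached rapidly. Suppose that $\|e^{t\mathcal L}\rho_0-\rho_\infty\|_1\le N^be^{-\Delta t}$ for fixed $b,\Delta>0$. Taking $t=\Delta^{-1}\ln(N^b/\varepsilon)$ gives a locally purified state within $3\varepsilon$ of $\rho_\infty$, at a cost polynomial in $N/\varepsilon$.

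The exponent in Theorem 1 is nearly optimal.

**Theorem 2.** *There are constants $c,C'>0$ with the following property. For $t\ge1$ and $N\ge2(t+\sqrt\ell)$, there is a qubit chain satisfying (1) for which every locally purified map within $\varepsilon$ of $e^{t\mathcal L}$ has*

$$
\ln\chi\ge c\Big(t+\sqrt{\ell/\ln\ell}\Big)-C'.
$$

The power $1/2$ was shown to be necessary in [12], using exponentially decaying interactions. Theorem 2 gives it for nearest neighbors and includes the dependence on $N$.

Finally, the choice of purification matters. For on-site jump operators, the *record purification* is the joint state of system and environment in which each site stores the times and types of its own jumps.

**Proposition 3.** *There is a qubit chain satisfying (1), with a product initial state, such that every normalized MPS with squared overlap at least $1-\varepsilon$ with the record purification at $t=1$ has $\chi\ge c\,(N/\varepsilon)^{1/3}$.*

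## 3 Construction

### 3.1 Design choices

We expand the evolution into diagrams and divide the chain into strips of width $O(t+\sqrt\ell)$. Apart from diagrams of very small total weight, each strip contains a place where the network can be cut cheaply. Choosing the best of many possible cuts is an idea from the proof of the area law [14], and it is also used in [11,12]. Our cut moves in time so as to avoid the gates.

Alternate strips are then used for different purposes:

- In the even strips we cut the ket and the bra separately. This preserves positivity, but the records of the strip must then be known on both sides of the cut, and there are too many of them.
- In the odd strips we cut the ket and the bra together. These cuts show that the records of the intervening even strip matter only through a short list of numbers. They do not appear in the final map.

By Carathéodory's theorem, a few records with nonnegative weights reproduce this list exactly. This use of the theorem follows cubature on Wiener space [15] and the recombination method of Litterer and Lyons [16]. Deterministic quadratures over the jump times of a whole system appear in [17,18]. Ours is local, and the records of different strips are chosen independently.

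### 3.2 Time steps and diagrams

Let $\tau=t/M$ with $M=2^m$. On each bond, omitting its index, put

$$
G=iH+\tfrac12\sum_\alpha L_\alpha^\dagger L_\alpha,\quad R=(1+\tau G/2)^{-1},\quad B=-\tau GR,\quad K_\alpha=\sqrt\tau\,L_\alpha R .
$$

We have $\|G\|\le1$, and $\|R\|\le1$ because $G+G^\dagger\ge0$. Also $1+B=(1-\tau G/2)R$ and

$$
(1-\tau G/2)^\dagger(1-\tau G/2)+\tau(G+G^\dagger)=(1+\tau G/2)^\dagger(1+\tau G/2).
$$

Hence

$$
\Phi_j(\rho)=(1+B)\rho(1+B)^\dagger+\sum_\alpha K_\alpha\rho K_\alpha^\dagger
$$

is a channel. Since $\|R-1\|\le\tau/2$, it satisfies $\|\Phi_j-\mathrm{id}-\tau\mathcal L_j\|_\diamond\le3\tau^2$.

A *step* consists of two *half-steps*. The first applies $\Phi_j$ on the odd bonds and the second on the even bonds. Let $\Phi$ be the product of $M$ steps.

If $N\tau\le1$, both one step and $e^{\tau\mathcal L}$ equal $\mathrm{id}+\tau\mathcal L+O(N^2\tau^2)$. Channels have diamond norm one, so telescoping gives a total error $O(N^2t^2/M)$. We can therefore choose $m=O(\ell+\ln(2+t))$ such that

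$$
3\tau\le1,\qquad\|\Phi-e^{t\mathcal L}\|_\diamond\le\varepsilon/2. \tag{3}
$$

The number of steps is large, but only $m$ will enter the running time.

A *cell* is one bond in one step. A *configuration* $\xi$ assigns to every cell one of the symbols $1,B,K_1,\dots,K_q$, and $X_\xi$ is the time-ordered product of the corresponding operators. The *record* of $\xi$ lists the cells that carry a symbol $K_\alpha$, together with their values of $\alpha$. A *diagram* $\omega=(\xi,\xi')$ is a ket configuration and a bra configuration with the same record. Then

$$
\Phi(\rho)=\sum_\omega X_\xi\,\rho\,X_{\xi'}^\dagger .
$$

A cell is *active* in a configuration if its symbol is not $1$. It is active in a diagram if it is active in the ket or in the bra. The *weight* $w(\omega)$ is the product of the norms of all ket and bra factors. By (1), the active choices for one cell of a diagram have total weight

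$$
2\|B\|+\|B\|^2+\sum_\alpha\|K_\alpha\|^2\le2\tau+\tau^2\le3\tau. \tag{4}
$$

### 3.3 Strips and their cost

Let $a$ be the smallest power of two such that

$$
a\ge240\,t+4\sqrt\ell+10. \tag{5}
$$

It suffices to prove Theorem 1 with bounds of the form $e^{O(a)}$.

Divide the bonds into $S$ consecutive *strips* of $2a$ bonds. By adding fewer than $6a$ idle sites at the right end, we may assume that $S$ is odd and $3\le S\le2N$. Each strip consists of $a$ disjoint *pairs* of adjacent bonds. The site shared by the two bonds of a pair is its *hinge*.

The *dyadic intervals* are obtained by repeatedly halving the sequence of $2M$ half-steps. Such an interval is *contested* for a pair if both bonds have an active cell in it. The *cost* of the pair is the number of contested dyadic intervals. Costs add over pairs, and a strip is *cheap* if its cost is at most $a^2$.

These definitions apply both to configurations and to diagrams. If a strip is cheap in a diagram, it is cheap in its ket and in its bra.

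A single half-step is never contested, and the parent of a contested interval is contested. For a pair of cost $c$, the maximal uncontested dyadic intervals therefore partition time into $c+1$ *leaves*. We mark each leaf *left*, *right* or *empty*, according to which bond is active in it.

**Lemma 4.** *The diagrams of one strip have total weight at most $W=e^{6at}$. Those in which the strip is not cheap have total weight at most*

$$
\eta=W^{-2}e^{-a^2/10}.
$$

*Proof.* Let $P$ be the law under which the $2aM$ cells are independently active with probability $1-e^{-3\tau}$. By (4), the diagrams with a given set $A$ of active cells have total weight at most

$$
(e^{3\tau}-1)^{|A|}=W\,P(A).
$$

This proves the first claim and reduces the second to a probability estimate.

Let $c_k$ be the cost accumulated by one pair within a dyadic interval of $2^k$ steps. Put

$$
z=5/4,\qquad\theta_k=3\tau2^k,\qquad y_k=\mathbb E\,z^{c_k}-1 .
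$$

The interval is contested with probability at most $\theta_k^2$. If $c'$ and $c''$ are the independent costs of the two halves of an interval, then

$$
z^{c_{k+1}}=z\,z^{c'+c''}-(z-1)\,\mathbf 1[\text{the interval is uncontested}].
$$

It follows that

$$
y_0\le\tfrac14\theta_0^2,\qquad y_{k+1}\le\tfrac54(2y_k+y_k^2)+\tfrac14\theta_{k+1}^2 .
$$

If $y_k\le\theta_k^2$ and $\theta_{k+1}\le1$, the last expression is at most $\frac{61}{64}\theta_{k+1}^2$. By induction, $y_k\le\theta_k^2$ whenever $\theta_k\le1$.

Take the largest $k\le m$ with $\theta_k\le1$. There are $n\le6t+1$ dyadic intervals of $2^k$ steps, and $n-1$ longer ones. Hence

$$
\mathbb E\,z^{c_m}\le(2z)^n\le e^{6t+1}.
$$

The $a$ pairs are independent and $\ln z>1/5$. By Markov's inequality, the weight to be bounded is at most

$$
We^{-a^2/5+a(6t+1)}=W^{-2}e^{-a^2/5+a(24t+1)}.
$$

Finally, $24t+1\le a/10$ by (5). ∎

### 3.4 Cutting the network

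By *physical indices* we mean the input and output basis states in a matrix element.

**Lemma 5.** *Choose pairwise non-adjacent strips $s_1<\dots<s_n$. Divide the sites into blocks $0,\dots,n$ by placing a boundary after the first site of each chosen strip. A matrix element of $X_\xi$, multiplied by the indicator that all chosen strips are cheap in $\xi$, equals*

$$
\sum_{\beta_1,\dots,\beta_n}F_0(\beta_1)F_1(\beta_1,\beta_2)\cdots F_n(\beta_n). \tag{6}
$$

*Each $\beta_i$ ranges over a fixed set of size $e^{O(a)}$ and designates a hinge in strip $s_i$. Apart from its displayed arguments, $F_i$ depends only on the physical indices of block $i$ and on the symbols between the two designated hinges. For $F_0$ and $F_n$, an end of the chain replaces one hinge.*

*The same statement holds for diagrams and the maps $\rho\mapsto X_\xi\rho X_{\xi'}^\dagger$.*

*Proof.* In both cases we have a circuit whose inactive cells are identities and can be erased. Its wires have dimension $d$ or $d^2$.

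*Selecting a pair.* We bisect a cheap strip. Given a group of $p$ pairs of cost at most $ap$, keep its left half if that half has cost at most $ap/2$, and keep its right half otherwise. This ends at a single pair of cost at most $a$.

The *label* of the strip consists of this pair, its marked leaves, and the costs of the $\log_2a$ discarded halves. The marked tree is encoded by a word of $2a+1$ letters from an alphabet of size four. The number of labels is thus at most

$$
a\,4^{2a+1}(a^2+1)^{\log_2a}=e^{O(a)}.
$$

*Factorizing the indicator.* Fix a label that can occur. A strip is cheap and has this label if and only if the following conditions hold:

1. The left bond of the selected pair is active in exactly the leaves marked left.
2. The right bond is active in exactly the leaves marked right.
3. Every discarded half has its prescribed cost.

These conditions are clearly necessary. Conversely, every dyadic interval either lies in a leaf or is a union of leaves. Conditions 1 and 2 therefore determine which intervals are contested for the selected pair. Together with condition 3, they determine the total cost and every decision of the bisection.

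Each bond and each discarded half lies on one side of the hinge. The indicator of the label is therefore a product of a left factor and a right factor.

*Factorizing the circuit.* Sever the wire of the hinge at the boundaries of the leaves, inserting a sum over basis states at each break. Assign the wire segments marked right to the right side, and all other segments to the left side. No active gate now touches both sides.

Let $\beta_i$ contain the label, the basis states at the at most $a$ breaks, and a copy of the physical indices of the $2a+1$ sites of strip $s_i$. It takes $e^{O(a)}$ values. Define $F_i$ as the product of three things: the value of the piece of circuit between the two hinges, the indicator factors belonging to that piece, and Kronecker deltas identifying the physical indices of block $i$ with their copies. The copies supply all physical indices that the piece needs from outside its block. Summing over the $\beta_i$ gives (6). ∎

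### 3.5 Recombining the records

Let $f_s$ be a real function of the restriction $\omega_s$ of a diagram to strip $s$. Define

$$
T[f_1,\dots,f_S](\rho)=\sum_\omega\prod_sf_s(\omega_s)\;X_\xi\rho X_{\xi'}^\dagger,
\qquad
|f_s|_w=\sum_{\omega_s}|f_s(\omega_s)|\,w(\omega_s).
$$

The expression $T$ is multilinear, and $T[1,\dots,1]=\Phi$.

Let $g_s$ be the indicator that strip $s$ is cheap in the diagram. Let $h_s$ be the indicator that it is cheap in both the ket and the bra. Since $g_s\le h_s\le1$, Lemma 4 gives

$$
|1-h_s|_w\le|1-g_s|_w\le\eta. \tag{7}
$$

The next lemma is the central step.

**Lemma 6.** *For every even $s$ there is a function $\nu_s\ge0$ of the record in strip $s$, nonzero on only $e^{O(a)}$ records, such that $|\nu_s|_w\le W$ and*

$$
T[\dots,g_{s-1},\nu_sh_s,g_{s+1},\dots]=T[\dots,g_{s-1},h_s,g_{s+1},\dots] \tag{8}
$$

*for every choice of the remaining arguments.*

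*Proof.* Apply the diagram version of Lemma 5 to strips $s-1$ and $s+1$. For fixed cut indices $\beta,\beta'$, the sum over diagrams splits into a left, a middle and a right factor. The remaining arguments of $T$ enter only the outer factors.

The middle factor on the left side of (8) is

$$
\sum_r\nu_s(r)\,Z_r(\beta,\beta',\mathbf i).
$$

Here $\mathbf i$ denotes the physical indices of the middle block. The number $Z_r$ is the sum of $h_sF_1$ over the diagrams between the two hinges whose record in strip $s$ is $r$.

Collect the real and imaginary parts of all the $Z_r(\beta,\beta',\mathbf i)$ in a vector $v(r)$. Append one more coordinate, the total weight $w(r)$ of the diagrams of strip $s$ with record $r$. The middle block has $O(a)$ sites, so $v(r)\in\mathbb R^D$ with $D=e^{O(a)}$.

Carathéodory's theorem for cones states that a nonnegative combination of vectors in $\mathbb R^D$ is a nonnegative combination of at most $D$ of them. We can thus choose $\nu_s\ge0$, with at most $D$ nonzero values, such that

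$$
\sum_r\nu_s(r)\,v(r)=\sum_rv(r). \tag{9}
$$

The coordinates $Z_r$ give (8). The last coordinate gives $|\nu_s|_w=\sum_rw(r)\le W$. ∎

Our approximation is

$$
\Lambda=T[1,\nu_2h_2,1,\nu_4h_4,\dots,\nu_{S-1}h_{S-1},1]. \tag{10}
$$

### 3.6 The locally purified form

Let $r=(r_1,\dots,r_S)$ be a record of the whole chain. Let $Y_r$ be the sum of $X_\xi$ over the configurations with record $r$ in which all even strips are cheap. Each $h_s$ is a product of identical conditions on the ket and the bra, so

$$
\Lambda(\rho)=\sum_r\Big(\prod_{s\text{ even}}\nu_s(r_s)\Big)\,Y_r\,\rho\,Y_r^\dagger .
$$

Apply the configuration version of Lemma 5 to all even strips. Prescribing the record constrains each cell separately, so the sum over configurations factorizes. A matrix element of $Y_r$ becomes

$$
\sum_{\{\beta\}}\prod_iE_i(u_i;r_{2i},r_{2i+1},r_{2i+2}).
$$

The index $u_i$ collects $\beta_i$, $\beta_{i+1}$ and the physical indices of block $i$. Arguments that do not exist at the ends are omitted.

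An even record $r_{2i}$ occurs in two neighboring blocks, but only $e^{O(a)}$ of its values have nonzero weight. We include it in the bond index between these blocks. We also make it a Kraus index of block $i$, with the factor $\sqrt{\nu_{2i}(r_{2i})}$.

An odd record occurs in a single block. For fixed even records, it enters $\Lambda$ only through the Gram matrix

$$
Q_i(u,u')=\sum_{r_{2i+1}}E_i(u;r_{2i},r_{2i+1},r_{2i+2})\,\overline{E_i(u';r_{2i},r_{2i+1},r_{2i+2})}. \tag{11}
$$

This matrix is positive semidefinite and has size $e^{O(a)}$. A Cholesky factorization replaces $r_{2i+1}$ by a Kraus index with $e^{O(a)}$ values, without changing $\Lambda$.

This gives the form (2) with blocks in place of sites. To pass to sites, place each block tensor on one site of its block and route the other physical indices along the bonds. This multiplies the bond dimension by $d^{O(a)}$.

Finally we remove the idle sites. We fix their inputs to a basis state, regard their outputs as Kraus indices, and absorb their tensors into site $N$. These $O(a)$ sites meet only $O(1)$ blocks, so all dimensions remain $e^{O(a)}$. Fixing inputs and tracing out outputs cannot increase the diamond-norm error.

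### 3.7 Control of the precision

Reweighting a strip can enlarge norms by a factor $W$. We must avoid paying this factor in every strip. The basic estimate is

$$
\|T[f_1,\dots,f_S]\|_\diamond\le\prod_s\min\big(|f_s|_w,\;1+|f_s-1|_w\big). \tag{12}
$$

To prove it, first sum over the diagrams of every strip in which $f_s=1$. This restores the channels $\Phi_j$ there, and they have diamond norm one. In the other strips, use the triangle inequality and the bound $\|X\|\|X'\|$ on the diamond norm of $\rho\mapsto X\rho X'^\dagger$. This gives

$$
\|T[f_1,\dots,f_S]\|_\diamond\le\prod_{s:\,f_s\ne1}|f_s|_w .
$$

Writing $f_s=1+(f_s-1)$ wherever the second bound is smaller, and expanding, proves (12).

Now substitute $1=g_s+(1-g_s)$ in every odd argument of (10). Then $\Lambda=\sum_A\Lambda_A$, where $A$ is the set of odd strips that carry $1-g_s$.

In $\Lambda_A$, an even strip with no neighbor in $A$ has an indicator $g$ on both sides. By (8), we can remove $\nu_s$ from all such strips, one after another, without changing $\Lambda_A$. At most $2|A|$ reweighted strips remain, and each has $|\nu_sh_s|_w\le W$. Equations (7) and (12) give

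$$
\|\Lambda_A\|_\diamond\le(\eta W^2)^{|A|}(1+\eta)^S .
$$

For $A=\emptyset$ all the weights are removed, so $\Lambda_\emptyset=T[g_1,h_2,g_3,\dots,g_S]$. Expanding each argument around $1$ gives

$$
\|\Lambda_\emptyset-\Phi\|_\diamond\le(1+\eta)^S-1 .
$$

Summing over $A$, we obtain

$$
\|\Lambda-\Phi\|_\diamond\le(1+\eta)^S(1+\eta W^2)^S-1\le\exp\big(4Ne^{-a^2/10}\big)-1 .
$$

By (5), $a^2/10\ge\ell+10$. The right side is therefore at most $e^{\varepsilon/4}-1\le\varepsilon/2$. Together with (3), this proves the existence part of Theorem 1.

### 3.8 Algorithm

It remains to find the weights in (9) and the matrices (11) without listing all records. Both $Z_r$ and $Q_i$ are sums, within three consecutive strips, of a ket piece times a conjugated bra piece. We compute them by repeatedly doubling the time interval.

**Queries.** Let $I$ be a dyadic interval of $2^k$ steps. A *query* on $I$ specifies the following data:

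1. Two hinges that delimit a ket piece, and two that delimit a bra piece. An end of the chain may replace a hinge. At each hinge, $I$ is partitioned into at most $a+1$ dyadic intervals, in each of which the hinge wire is declared inside or outside the piece.
2. Basis states at all wire ends of both pieces, with the hinge wires severed at the partition points.
3. For each bond of each piece, whether it is active in $I$. For a bond adjoining a delimiting hinge, this is specified for every interval of the partition. That bond must be inactive when the wire is outside.
4. At most $4\log_2a+2$ counters and their values, capped at $a^2+1$. A counter is the ket, bra or diagram cost accumulated within $I$ by a set of consecutive pairs.

The *answer* is the sum of the ket value times the conjugated bra value, over the configurations of the pieces that obey items 3 and 4. Records are prescribed in even strips. In odd strips they are summed over and are equal in the ket and the bra. We use only queries whose two pieces contain the same bonds of the odd strips.

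Items 1–3 allow $e^{O(a)}$ choices, and item 4 allows $e^{O(\ln^2a)}$ choices. The answers thus form a vector $U_k(r)$ with $e^{O(a)}$ entries, where $r$ denotes the prescribed records. The generator is time independent, so the function $U_k$ does not depend on the position of $I$.

The three conditions in the proof of Lemma 5, and the indicator $h_s$, are functions of the data in items 3 and 4. Up to the Kronecker deltas in $F_i$, every entry of $Z_r$ or $Q_i$ is therefore a sum of entries of $U_m$.

**Doubling.** The vector $U_0(r)$ is found by enumerating $e^{O(a)}$ configurations. For a longer interval, we split $I$ into its two halves and use the following rules:

- Each partition restricts to a partition of each half. The trivial partition gives two trivial partitions with the same declaration.
- On every wire that is unbroken at the midpoint, we sum over a basis state there.
- A bond is active in $I$ exactly when it is active in at least one half.
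- A counter on $I$ is the sum of its values on the halves, plus the number of its pairs for which $I$ is contested. That number is determined by the activity data, and the rule is compatible with capping.

If $r'r''$ denotes concatenation in time, these rules give

$$
U_{k+1}(r'r'')=\mathcal B_k\big(U_k(r'),U_k(r'')\big). \tag{13}
$$

The map $\mathcal B_k$ is bilinear, does not depend on the records, and can be evaluated in $e^{O(a)}$ operations.

**Weights.** Fix an even strip and consider the queries whose hinges lie in its two neighbors. Append $w(r)$ to $U_k(r)$. Equation (13) remains valid because $w(r'r'')=w(r')w(r'')$. Let $D'=e^{O(a)}$ bound the real dimension of these vectors. We construct weights $\nu^{(k)}\ge0$, supported on at most $D'$ records, such that

$$
\sum_r\nu^{(k)}(r)\,U_k(r)=\sum_rU_k(r). \tag{14}
$$

At level zero, start with weight one on each of the $(q+1)^{2a}$ records. At level $k+1$, start with the weights $\nu^{(k)}(r')\nu^{(k)}(r'')$ on at most $D'^2$ concatenations. These satisfy (14) by bilinearity.

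While more than $D'$ records have positive weight, find a real linear dependence among their vectors by Gaussian elimination. Move the weights along this dependence until the first weight reaches zero. This preserves (14) and nonnegativity. Each level takes $e^{O(a)}$ operations, and $\nu_s=\nu^{(m)}$ satisfies (9).

**Tensors.** Every retained record is a concatenation of two records retained at the previous level, so it is stored as two pointers. For the matrices (11), we use (13) to tabulate the answers level by level, for all pairs of retained records in the two even strips. Each table has $e^{O(a)}$ entries. The factorizations of Section 3.6 then take $e^{O(a)}$ operations per block.

The total cost is $S(m+1)e^{O(a)}$. Since $S\le2N$ and $m=O(a^2)$, this is $Ne^{O(a)}$. The proof of Theorem 1 is complete. ∎

## 4 Examples

Two exactly solvable chains give the lower bounds. Both rely on the fact that truncation errors on independent segments accumulate.

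### 4.1 Independent segments

**Lemma 7.** *Let $\psi=\psi_1\otimes\cdots\otimes\psi_n$ be a product of unit vectors on consecutive segments, each containing a marked bond. Suppose that the squared Schmidt coefficients of each $\psi_i$ across its marked bond, beyond the $\chi$ largest, sum to at least $\delta$. Let $\tilde\rho=\sum_\kappa|\phi_\kappa\rangle\langle\phi_\kappa|$, where every $\phi_\kappa$ has Schmidt rank at most $\chi$ across every marked bond. Then*

$$
\mathrm{Tr}\,\tilde\rho-\langle\psi|\tilde\rho|\psi\rangle\ge\frac{n\delta}{1-\delta}\,\langle\psi|\tilde\rho|\psi\rangle .
$$

*Proof.* By linearity it suffices to treat one vector $\phi$. Contract $\phi$ with all $\psi_j$ for $j\ne i$, and call the result $\phi^{(i)}$. The contraction does not cross the $i$-th marked bond, so $\phi^{(i)}$ has Schmidt rank at most $\chi$ there. Hence

$$
|\langle\psi|\phi\rangle|^2\le(1-\delta)\|\phi^{(i)}\|^2 .
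$$

Consider the component of $\phi$ that is orthogonal to $\psi_i$ on segment $i$ and proportional to $\psi_j$ on every other segment. Its squared norm is

$$
\|\phi^{(i)}\|^2-|\langle\psi|\phi\rangle|^2\ge\frac{\delta}{1-\delta}|\langle\psi|\phi\rangle|^2 .
$$

These $n$ components are orthogonal to each other and to $\psi$. Adding their squared norms proves the claim. ∎

Suppose that $\|\tilde\rho-|\psi\rangle\langle\psi|\|_1\le\varepsilon$, or that $\tilde\rho$ has unit trace and $\langle\psi|\tilde\rho|\psi\rangle\ge1-\varepsilon$. In either case Lemma 7 gives

$$
\frac{n\delta}{1-\delta}\le\frac{\varepsilon}{1-\varepsilon}\le2\varepsilon. \tag{15}
$$

The output of a map (2) on a pure product state satisfies the rank assumption of the lemma, whatever its Kraus dimension.

### 4.2 XX chain with engineered couplings

We prove Theorem 2 with the state-transfer chain of Christandl *et al.* [19]. On $2k$ qubits, without jump operators, take

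$$
H=\frac{\theta}{2t}\sum_{j=1}^{2k-1}\sqrt{j(2k-j)}\,\big(\sigma_j^+\sigma_{j+1}^-+\sigma_j^-\sigma_{j+1}^+\big).
$$

Condition (1) holds if $\theta k\le2t$. The Jordan–Wigner transformation gives free fermions with one-particle propagator $e^{-i\theta J_x}$, where $J_x$ is the spin operator for spin $k-\frac12$.

**Dependence on time.** For $t\ge\pi/2$, choose $k=\lfloor2t/\pi\rfloor$ and $\theta=\pi$, and leave the other sites idle. The one-particle propagator reflects the segment, up to a phase. Entangle each of the first $k$ qubits maximally with a reference qubit placed at the same site, and leave the remaining qubits empty.

The output has $2^k$ equal Schmidt coefficients across the middle of the segment. If $\chi<2^k$, equation (15) with $n=1$ and $\delta=1-\chi2^{-k}$ gives $\delta\le\varepsilon$. Thus $\chi\ge2^{k-1}$ in all cases.

**Dependence on size and accuracy.** Now choose $\theta=1/k$ and start with the left half filled. This is a highest-weight vector of total spin $k^2/2$. The state with the right half filled is the corresponding lowest-weight vector. The return amplitude and the amplitude for complete transfer therefore have moduli $\cos^{k^2}(\theta/2)$ and $\sin^{k^2}(\theta/2)$.

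By the cosine–sine decomposition, the evolved state is, up to a phase,

$$
\prod_{i=1}^k\big(c_i\,f_{L,i}^\dagger+s_i\,f_{R,i}^\dagger\big)|0\rangle,\qquad c_i,s_i\ge0,\quad c_i^2+s_i^2=1,
$$

with orthonormal modes in each half. The two moduli above are $\prod_ic_i$ and $\prod_is_i$. Each of the $2^k$ Schmidt coefficients is a product containing either $c_i$ or $s_i$ for every $i$. It is therefore at least

$$
\prod_ic_is_i=\big(\tfrac12\sin\theta\big)^{k^2}\ge(4k)^{-k^2}.
$$

Place $n=\lfloor N/(2k)\rfloor\ge N/(4k)$ uncoupled copies of this segment on the chain. If $\chi<2^k$, equation (15) applies with $\delta=(4k)^{-2k^2}$ and gives

$$
\ell\le\ln2+(2k^2+1)\ln(4k).
$$

For $k=\lfloor\frac12\sqrt{\ell/\ln\ell}\rfloor$, this is false once $\ell$ exceeds an absolute constant. Hence $\chi\ge2^k$ for such $\ell$.

The assumption on $N$ ensures that the segments fit in both constructions. Taking the better of the two, and absorbing bounded values of $t$ and $\ell$ into $C'$, proves Theorem 2. ∎

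### 4.3 Ising chain with spontaneous decay

We prove Proposition 3 with

$$
H=\tfrac13\sum_{j=1}^{N-1}n_jn_{j+1},\qquad L_j=\sigma_j^-/\sqrt3\quad(1\le j\le N),
$$

where $n_j=\sigma_j^+\sigma_j^-$. Condition (1) holds, and all qubits are initially excited.

At $t=1$, a site and its record are described by the decay time $x_j\in[0,1]$, with $x_j=1$ if no decay has occurred. The decay times are independent. Their law $\mu$ has density $\frac13e^{-x/3}$ on $[0,1)$ and an atom at $1$. A bond accumulates a phase until one of its two qubits decays. The record purification is therefore the vector

$$
\Psi(x_1,\dots,x_N)=\prod_{j=1}^{N-1}e^{-\frac i3\min(x_j,x_{j+1})}
$$

in $L^2(\mu)^{\otimes N}$.

Remove the phases on the even bonds, both from $\Psi$ and from its approximation. This unitary preserves their overlap and all Schmidt ranks across odd bonds. It turns $\Psi$ into a product containing $\lfloor N/2\rfloor$ identical dimers.

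The density of $\mu$ exceeds $1/5$ on $[0,1)$. The $k$-th Schmidt coefficient of a dimer is thus at least $\lambda_k(E)/5$. Here $\lambda_k$ denotes the $k$-th singular value, and $E$ is the operator on $L^2[0,1]$ with kernel $e^{-i\min(x,y)/3}$.

Let $(Jf)(x)=\int_0^xf$ be the Volterra operator, whose singular values are $\lambda_k(J)=2/((2k-1)\pi)$. Let $\Theta$ be multiplication by $e^{-ix/3}$. Then

$$
E=E_0-\tfrac i3J\Theta J^\dagger ,
$$

where $E_0$ has constant kernel $1$ and rank one.

Since $\mathrm{Re}\,\Theta\ge\frac12$, we have $|\langle f|J\Theta J^\dagger|f\rangle|\ge\frac12\|J^\dagger f\|^2$. The min–max principle gives $\lambda_k(J\Theta J^\dagger)\ge\frac12\lambda_k(J)^2$. A rank-one perturbation shifts singular values by at most one place, so

$$
\lambda_k(E)\ge\frac{2}{3\pi^2(2k+1)^2}.
$$

The weight beyond the $\chi$ largest Schmidt coefficients is therefore at least $c'\chi^{-3}$ for a constant $c'>0$. Equation (15) gives $\lfloor N/2\rfloor c'\chi^{-3}\le2\varepsilon$, which proves Proposition 3. ∎

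Isometries acting on single Kraus indices do not change these Schmidt coefficients. Any method that certifies its accuracy by staying close to the record purification, up to such isometries, thus needs a polynomial bond dimension on this chain.

## 5 Conclusion

We have shown that the propagator of a bounded finite-range Lindblad equation on a chain has a locally purified approximation with bond dimension $\exp O(t+\sqrt{\ln(N/\varepsilon)})$. The approximation is completely positive by construction, has a guaranteed diamond-norm error, and is computed in almost linear time at fixed $t$ and inverse-polynomial accuracy.

The result is asymptotic. The constants in (5) are large, we have not analyzed rounding errors, and we report no implementation. The map preserves the trace only up to $\varepsilon$, although its output states can be normalized exactly.

Three questions remain open: (i) whether exact trace preservation is possible at the same cost, (ii) whether the factor $\sqrt{\ln\ell}$ between Theorems 1 and 2 can be removed, and (iii) whether recombination on narrow strips is useful in numerical libraries such as [3].
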